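\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\usepackage{mathrsfs}
\newcommand{\bF}{\mathbf F}\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bT}{\mathbf T}\newcommand{\bz}{\bar\zeta}
\newcommand{\cM}{\mathcal M}\newcommand{\fS}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Heun equation, Einstein--Maxwell perturbations, and charged type-D metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reduction of the Teukolsky equation to Heun's equation from vacuum to charged type-D backgrounds, where gravitational and electromagnetic waves are coupled. A rational change of unknowns separates the coupled equations into Heun equations with at most one additional, apparent singularity. For generic modes we prove that this singularity can be removed for generic separation constants if and only if an explicit determinant in the background parameters vanishes. For Kerr--Newman--anti-de Sitter metrics of nonzero mass this is the BPS relation, and the coupled system then splits into two scalar equations.
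\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

After removal of the first derivative, the Heun equation (HE) reads
\begin{equation}\label{HE}
\frac{d^2\psi}{dz^2}=\frac{P(z)}{Q(z)^2}\,\psi ,\qquad \deg P\le4,\quad\deg Q\le 4,\quad Q\neq0 .
\end{equation}
We count the zeros of a quartic on the Riemann sphere, so that a drop in degree is a zero at infinity. Four simple zeros of $Q$ give Heun's equation proper, and multiple zeros give its confluent forms (Ronveaux 1995). We call any equation with normal form \eqref{HE} an HE. This class is invariant under homographic substitutions. A deformed Heun equation (DHE) is an equation
\begin{equation}\label{DHE}
\eta''+\left(\frac{P_2}{Q}-\frac1{z-z_A}\right)\eta'+\frac1Q\left(P_1+\frac{P_0}{z-z_A}\right)\eta=0,
\qquad \deg Q\le3,\quad \deg P_j\le j,
\end{equation}
where $z_A$ is an apparent singularity, that is, all solutions are holomorphic there. For $Q=z(z-1)(z-z_S)$ this is the linear equation underlying Painlev\'e VI (Slavyanov and Lay 2000). We also allow $z_A$ to be absent or to be a zero of $Q$, in which case \eqref{DHE} is an HE.

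Suzuki et al.\ (1998) reduced the separated Teukolsky equations on Kerr--de Sitter to HEs. Batic and Schmid (2007) did the same for five families of type-D vacuum metrics with cosmological constant, denoted $\mathscr A^*$, $\mathscr B^0_\pm$, $\mathscr C^*$ and $\mathscr C^{00}$. On a charged background the gravitational and electromagnetic perturbations obey a coupled system. Moncrief (1974) reduced it to ordinary differential equations for Reissner--Nordstr\"om. With rotation it long resisted separation (Chandrasekhar 1983), unless the coupling was dropped (Dudley and Finley 1979).

Hintz (2026) separated the Kerr--Newman system by means of a matrix integrating factor. Yoshida (2026) and Zhao (2026) added a cosmological constant. Gray and Ovcharenko (2026) and Furugori and Yoshida (2026) treated the Pleba\'nski--Demia\'nski metric. Their separating matrices are algebraic. In the explicit version of Gray and Ovcharenko the separated equations contain square roots of the metric functions and of two further quartics, and the transformation has a discriminant and the modulus of the complex mass in its denominators. For Kerr--Newman with $\Lambda=0$, Di Russo and Bini (2026) showed that Hintz's equations have the singularities of a confluent HE together with one apparent singularity.

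These works leave two questions. Which equation replaces the HE on a general charged type-D background? On which backgrounds does the HE itself survive? We answer both. Separability in the generic rotating case is due to the authors just cited, and so is the idea of separating the first order system with doublets of radial and angular functions. To our knowledge the following results are new:
\begin{itemize}
\item a rational separation, with polynomial separated equations, for the charged versions of all five families;
\item the reduction to a DHE in this generality;
\item a necessary and sufficient condition for reduction to an HE;
\item a decoupling into scalar equations where the discriminant vanishes.
\end{itemize}

Section~\ref{sec:2} fixes the metrics and states the theorem. Section~\ref{sec:3} converts the perturbation equations into one matrix equation, and Sec.~\ref{sec:4} analyses the resulting ordinary differential equation. Sections~\ref{sec:5}--\ref{sec:7} complete the proof family by family.

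\section{Background}\label{sec:2}

We use Killing coordinates $u,v$, a real coordinate $x$ and a purely imaginary coordinate $y$. The metrics have signature $(+---)$ and are given by the null tetrad
\[
D=\partial_x+\frac{\mathcal V}{F},\qquad
\Delta=-\frac{\Omega^2}{2\zeta\bz}\,(F\partial_x-\mathcal V),\qquad
\delta=\frac{i\Omega\sqrt G}{\sqrt2\,\bz}\Big(\partial_y+\frac{\mathcal W}{G}\Big).
\]
Here $F(x)\not\equiv0$ and $G(y)>0$ are real polynomials of degree at most four. The nonzero components of the Weyl tensor and of the trace-free Ricci tensor are
\begin{equation}\label{curv}
\Psi_2=-\frac{\Omega^3\Pi}{\zeta^3\bz},\qquad \Phi_{11}=\frac{e^2\Omega^4}{2\zeta^2\bz^2},
\end{equation}
where $e^2$ is the sum of the squared electric and magnetic charges and $e>0$. With $\cM=M+iN$ the remaining data are
\[
\begin{array}{c|c|c|c|c|c}
 &\zeta&\Omega&\Pi&\mathcal V&\mathcal W\\\hline
\mathscr A^*&x+y&1+icxy&\cM\bz-e^2(1-icxy)&x^2\partial_u-\partial_v&y^2\partial_u-\partial_v\\
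\mathscr B^0_+&x+n&1&\cM\bz-e^2&\zeta\bz\,\partial_u&2ny\partial_u-\partial_v\\
\mathscr B^0_-&n+y&1&\cM\bz-e^2&2nx\partial_u-\partial_v&-\zeta\bz\,\partial_u\\
\mathscr C^*&1&a_1x+a_2y&M-e^2(a_1x-a_2y)&\partial_u&\partial_v\\
\mathscr C^{00}&1&1&M&\partial_u&\partial_v
\end{array}
\]
The constant $n\ne0$ is imaginary for $\mathscr B^0_+$ and real for $\mathscr B^0_-$. The constants $c,a_1$ are real and $a_2$ is imaginary. The polynomials $F,G$ are listed in Secs.~\ref{sec:5}--\ref{sec:7}. For these solutions see Pleba\'nski and Demia\'nski (1976) and Debever et al.\ (1984).

In this paragraph Greek letters denote spin coefficients. Rotate the perturbed tetrad so that the Maxwell scalar $\phi_0$ vanishes. The linearized Einstein--Maxwell equations then give the radiative system (Chandrasekhar 1983; Gray and Ovcharenko 2026, Eq.~(4.7))
\begin{align*}
(\bar\delta-4\alpha+\pi)\Psi_0-(D-2\epsilon-4\rho)\Psi_1&=(3\Psi_2-2\Phi_{11})\kappa,\\
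(\Delta-4\gamma+\mu)\Psi_0-(\delta-2\beta-4\tau)\Psi_1&=(3\Psi_2+2\Phi_{11})\sigma,\\
(D-3\epsilon+\bar\epsilon-\rho-\bar\rho)\sigma-(\delta-3\beta-\bar\alpha-\tau+\bar\pi)\kappa&=\Psi_0,\\
(\bar\delta-3\alpha+\bar\beta-\bar\tau-2\pi)\sigma-(\Delta-3\gamma-\bar\gamma+\bar\mu-2\mu)\kappa&=2\Psi_1 .
\end{align*}
The nonzero background coefficients are
\begin{gather*}
(-\rho,\mu,-\tau,\pi)=(D,\Delta,\delta,\bar\delta)\ln(\zeta/\Omega),\qquad \epsilon=-D\ln\Omega,\\
\beta=\delta\ln(G^{1/4}/\Omega),\qquad\gamma=\Delta\ln(\zeta F^{-1/2}),\qquad\alpha=\bar\delta\ln(\zeta G^{-1/4}).
\end{gather*}
Each of the eight brackets on the left is therefore a tetrad derivative $\partial$ conjugated to $h^{-1}\partial h$. In order of appearance,
\[
h=\frac{G}{\zeta^3\Omega},\quad\frac{\zeta^4}{\Omega^2},\quad\frac{F^2}{\zeta^3\Omega},\quad\frac{\zeta^4}{\sqrt G\,\Omega^2},\quad\zeta\bz,\quad\frac{\zeta\Omega}{\sqrt G},\quad\frac{G\bz}{\zeta^5},\quad\frac{F^2\Omega}{\zeta^5}.
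\]
On a mode $\exp i(\omega_1u+\omega_2v)$ with $\omega_1,\omega_2\in\mathbb C$, the vectors $\mathcal V,\mathcal W$ act as multiplication by $-K(x),-H(y)$, where $K$ and $H$ are polynomials of degree at most two. Put
\[
(\Psi_0,\Psi_1,\kappa,\sigma)=\exp\Big(i\omega_1u+i\omega_2v+\!\int\!\frac{K\,dx}F+\!\int\!\frac{H\,dy}G\Big)
\Big(\Omega G\psi_0,\ \frac{i\Omega^2\sqrt G}{\sqrt2\,\zeta}\psi_1,\ \frac{-i\sqrt{2G}\,\zeta^2}{\Omega}\psi_\kappa,\ \frac{G\zeta^2}{\bz}\psi_\sigma\Big).
\]
With $\nabla_x=F\partial_x+2F'+2K$ and $\nabla_y=G\partial_y+2G'+2H$, the system becomes $E_1=\dots=E_4=0$, where
\begin{equation}\label{sys}
\begin{aligned}
E_1&=\zeta^3\nabla_y(\zeta^{-3}\psi_0)-\zeta^{-3}\partial_x(\zeta^3\psi_1)-2\big(3\Pi\bz^{-1}+e^2\Omega\zeta\bz^{-2}\big)\psi_\kappa,\\
E_2&=\zeta^3\nabla_x(\zeta^{-3}\psi_0)-\zeta^{-3}\partial_y(\zeta^3\psi_1)-2\big(3\Pi\bz^{-1}-e^2\Omega\zeta\bz^{-2}\big)\psi_\sigma,\\
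E_3&=\zeta^{-3}\partial_x(\zeta^3\psi_\sigma)-\zeta^{-3}\partial_y(\zeta^3\psi_\kappa)-\Omega\bz\zeta^{-2}\psi_0,\\
E_4&=\zeta^3\nabla_y(\zeta^{-3}\psi_\sigma)-\zeta^3\nabla_x(\zeta^{-3}\psi_\kappa)-2\Omega\bz\zeta^{-2}\psi_1 .
\end{aligned}
\end{equation}
The isometry $(u,v)\mapsto(-u,-v)$ shows that the system of opposite spin weight is \eqref{sys} with $\omega_1,\omega_2$ reversed. Our results are local statements about \eqref{sys}. We do not discuss completeness of modes or reconstruction of the metric.

Two linear differential systems, or second order equations written as systems, are called \emph{equivalent} if their solutions correspond under a homographic substitution followed by $w\mapsto\phi\,g\,w$. Here $g$ is an invertible rational matrix and $\phi$ is a scalar with $\phi'/\phi$ rational. This includes F-homotopic transformations and rational Darboux transformations. We shall use the following genericity condition, in which a zero at infinity is first moved to a finite point.

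\medskip\noindent
(G) \emph{Each zero $x_i$ of $F$ is either simple with $4K(x_i)/F'(x_i)\notin\mathbb Z$, or double with $K(x_i)\neq0$.}

\medskip\noindent
A background is \emph{exceptional} if it belongs to $\mathscr A^*$ or $\mathscr B^0_\pm$ and the constant $\vartheta$ of Secs.~\ref{sec:5} and \ref{sec:6} vanishes.

\medskip\noindent\textbf{Theorem.} \emph{Fix a background in one of the five families and a mode.}

(a) \emph{Suppose the background is not exceptional. Then an invertible linear change of unknowns, rational in $x,y$ and independent of the mode, separates \eqref{sys}. The radial equation is the $2\times2$ system}
\begin{equation}\label{ode}
\bF w'+2\bF'w+\bK w=\lambda w,\qquad \bF=\bF_0+\bF_1x+\bF_2x^2,\qquad \bF^2=F,\qquad \bF\bK+\bK\bF=2K,
\end{equation}
\emph{with constant traceless matrices $\bF_j,\bK$. The angular equation has the same form, with $G,H$ in place of $F,K$ and the same $\lambda$.}

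(b) \emph{For every $\lambda$, the system \eqref{ode} is either triangular, and so solvable by quadratures, or equivalent to a DHE. The singular points of the DHE other than $z_A$ lie among the zeros of $F$.}

(c) \emph{If $\bF_0,\bF_1,\bF_2$ are linearly dependent, then \eqref{ode} is equivalent to an HE whenever it is not triangular. Under} (G) \emph{it is equivalent to an HE for all $\lambda$ with at most one exception. If they are linearly independent and} (G) \emph{holds, then \eqref{ode} is equivalent to an HE for at most countably many $\lambda$.}

(d) \emph{On an exceptional background, two rational linear combinations of the unknowns satisfy decoupled scalar equations, each of which separates into two HEs. For generic modes these two equations are equivalent to \eqref{sys}.}

\medskip\noindent
In (c), as in the vacuum theorem, $\lambda$ is a free parameter.

\section{The matrix equation}\label{sec:3}

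Let $\bF(x),\bG(y)$ be traceless $2\times2$ matrix polynomials of degree at most two. Let $\bK,\bH,A,B$ be constant matrices, the first two traceless, such that
\begin{equation}\label{alg}
\begin{gathered}
\bF^2=F,\qquad\bG^2=G,\qquad\bF\bK+\bK\bF=2K,\qquad\bG\bH+\bH\bG=2H,\\
B\bK=\bH B,\qquad A\bK=-\bH A .
\end{gathered}
\end{equation}
For a function $f(x,y)$ write $\{f,\bF\}=2f_x\bF-f\bF'$ and $\{f,\bG\}=2f_y\bG-f\bG'$. The same notation applies to any polynomial in $x$ alone or in $y$ alone. Define
\begin{equation}\label{R}
\begin{aligned}
R_1&=B\{\zeta,\bF\}-\{\zeta,\bG\}B-\Omega A,\\
R_2&=A\{\zeta,\bF\}+\{\zeta,\bG\}A+4\Pi B,\\
R_3&=A\{\bz,\bF\}-\{\bz,\bG\}A-4e^2\Omega B .
\end{aligned}
\end{equation}
For a $2\times2$ matrix function $U(x,y)$ put
\begin{gather}
\fS U=(\bF U_x+2\bF'U+\bK U)-(U_y\bG+2U\bG'+U\bH),\label{syl}\\
\psi_0=\frac{\tr(AU)}{\bz},\quad\psi_1=\frac{\tr(\bG A\bF U)}{\bz},\quad
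\psi_\kappa=\frac{\tr(\bG BU)}{\zeta},\quad\psi_\sigma=\frac{\tr(B\bF U)}{\zeta}.\label{sub}
\end{gather}

\noindent\textbf{Lemma 1.} \emph{If \eqref{alg} holds and $R_1=R_2=R_3=0$, then}
\begin{equation}\label{ident}
(\bz E_1,\bz E_2,\zeta E_3,\zeta E_4)=\big(\tr(C_j\,\fS U)\big)_{j=1}^4,\qquad (C_j)=(-\bG A,\ A\bF,\ B,\ -\bG B\bF).
\end{equation}

\noindent\emph{Proof.} For any matrix $C$,
\[
\tr(C\,\fS U)=\tr\big(C\bF U_x-\bG CU_y+(2C\bF'-2\bG'C+C\bK-\bH C)U\big).
\]
Insert \eqref{sub} into \eqref{sys}. The terms in $U_x$ and $U_y$ on the two sides of \eqref{ident} agree, because $\bF^2=F$ and $\bG^2=G$. By \eqref{alg}, the four matrices $C_j\bK-\bH C_j$ are
\[
2HA,\qquad 2KA,\qquad 0,\qquad 2HB\bF-2K\bG B,
\]
and these are the terms containing $K$ and $H$ on the left. The remaining coefficients of $U$ on the left are
\begin{align*}
&\big(2G'-G\,\partial_y\ln(\zeta^3\bz)\big)A-\bG A\big(\bF'+\bF\,\partial_x\ln(\zeta^3/\bz)\big)-2(3\Pi/\zeta+e^2\Omega/\bz)\bG B,\\
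&\big(2F'-F\,\partial_x\ln(\zeta^3\bz)\big)A-\big(\bG'+\bG\,\partial_y\ln(\zeta^3/\bz)\big)A\bF-2(3\Pi/\zeta-e^2\Omega/\bz)B\bF,\\
&B(\bF'+2\bF\,\partial_x\ln\zeta)-(\bG'+2\bG\,\partial_y\ln\zeta)B-\Omega A/\zeta,\\
&(2G'-4G\,\partial_y\ln\zeta)B\bF-(2F'-4F\,\partial_x\ln\zeta)\bG B-2\Omega\,\bG A\bF/\zeta .
\end{align*}
Subtract $2C_j\bF'-2\bG'C_j$ from the $j$-th line. Use $F'=\bF\bF'+\bF'\bF$ and $2\bF\,\partial_x\ln f=\bF'+\{f,\bF\}/f$, and the same identities for $\bG$. The four differences are
\[
-\bG\Big(\frac{3R_2}{2\zeta}-\frac{R_3}{2\bz}\Big),\qquad
-\Big(\frac{3R_2}{2\zeta}+\frac{R_3}{2\bz}\Big)\bF,\qquad
\frac{R_1}{\zeta},\qquad\frac{2\,\bG R_1\bF}{\zeta},
\]
and they vanish. \hfill$\square$

\medskip
Let $d_1$ and $d_2$ be the determinants of the quadruples
\[
(A,\ B\bF,\ \bG B,\ \bG A\bF)\qquad\text{and}\qquad(B,\ A\bF,\ \bG A,\ \bG B\bF)
\]
in the four-dimensional space of $2\times2$ matrices. Where $d_1d_2\ne0$, the substitution \eqref{sub} is invertible and \eqref{sys} is equivalent to $\fS U=0$. A nonzero product $U=w(x)\chi(y)^T$ solves $\fS U=0$ precisely when, for some constant $\lambda$, the vector $w$ solves \eqref{ode} and $\chi$ solves \eqref{ode} with $\bG^T,\bH^T$ in place of $\bF,\bK$. To prove (a) it therefore suffices to exhibit such data with $d_1d_2\neq0$.

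For $\mathscr A^*$ and $\mathscr B^0_\pm$, the matrix $B$ will be diagonal, $A$ will be off-diagonal, and
\begin{equation}\label{thform}
\bF=\begin{pmatrix}\vartheta S&f_+\\f_-&-\vartheta S\end{pmatrix},\ \
\bG=\begin{pmatrix}\vartheta\tilde S&g_+\\g_-&-\vartheta\tilde S\end{pmatrix},\ \
\bK=\begin{pmatrix}\varkappa/\vartheta&k_+\\k_-&-\varkappa/\vartheta\end{pmatrix},\ \
\bH=\begin{pmatrix}\varkappa/\vartheta&h_+\\h_-&-\varkappa/\vartheta\end{pmatrix}.
\end{equation}
Here $\varkappa$ is a nonzero linear form in $\omega_1,\omega_2$. The next lemma treats $\vartheta=0$. For a polynomial $f$ in one variable write $J_f=f\partial+2f'$, and set $a_\pm=J_{f_\pm}+k_\pm$ and $b_\pm=J_{g_\pm}+h_\pm$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\vartheta$ vary in \eqref{thform} with all other data fixed, and let $F=\bF^2$ and $G=\bG^2$ vary with it. Suppose that for all $\vartheta\neq0$ the hypotheses of Lemma 1 hold and $d_1,d_2$ are fixed nonzero multiples of $\vartheta^2\zeta^2\bz^2$. Then at $\vartheta=0$ two rational combinations $U_\pm$ of the unknowns in \eqref{sys} satisfy}
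\begin{equation}\label{dec}
(a_\pm a_\mp+2\varkappa J_S)\,U_\pm=(b_\mp b_\pm+2\varkappa J_{\tilde S})\,U_\pm .
\end{equation}
\emph{For $\varkappa\neq0$ these two equations are equivalent to \eqref{sys}.}

\medskip\noindent\emph{Proof.} Write $U_{11}=U_+/\vartheta$ and $U_{22}=U_-/\vartheta$, and multiply the off-diagonal entries of $\fS U$ by $\vartheta$. At $\vartheta=0$ the first quadruple above is off-diagonal and the second is diagonal. Hence the rescaled forms of \eqref{sub} and \eqref{ident} have coefficients polynomial in $\vartheta$. Their determinants are proportional to $d_1/\vartheta^2$ and $d_2/\vartheta^2$, so they do not vanish at $\vartheta=0$. The rescaled entries of $\fS U$ are also polynomial in $\vartheta$. The identity \eqref{ident} therefore persists at $\vartheta=0$, where it shows that \eqref{sys} is equivalent to
\begin{align*}
(J_S-J_{\tilde S})U_+&=b_-U_{12}-a_+U_{21},&2\varkappa U_{12}&=b_+U_+-a_+U_-,\\
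(J_S-J_{\tilde S})U_-&=a_-U_{12}-b_+U_{21},&2\varkappa U_{21}&=a_-U_+-b_-U_- .
\end{align*}
Multiply the left pair by $2\varkappa$ and insert the right pair. The $a$'s commute with the $b$'s, so the result is \eqref{dec}. If $\varkappa\ne0$, the right pair defines $U_{12},U_{21}$ and the argument can be reversed. \hfill$\square$

\medskip
The left side of \eqref{dec} involves only $x$ and the right side only $y$. We show in Sec.~\ref{sec:4}B that the separated equations are HEs, which gives (d).

\section{The separated equation}\label{sec:4}

Put $X=\lambda-\bK-2\bF'$. Multiplying \eqref{ode} by $\bF$ gives $Fw'=\bF Xw$. Since $2\bF\bF'=F'+[\bF,\bF']$, the vector $\hat w=Fw$ satisfies
\begin{equation}\label{fuchs}
F\hat w'=\bN\hat w,\qquad \bN=F'+\bF X=\bF(\lambda-\bK)-[\bF,\bF'] .
\end{equation}
The matrix $\bN$ is a polynomial of degree at most two, and $\tr\bN=-2K$. Thus \eqref{fuchs} is singular only at the zeros of $F$. Its form is preserved by a homography $x=x(z)$ if $\bF,K,\bN$ are divided by $dx/dz$ and $F$ by $(dx/dz)^2$. We call \eqref{ode} triangular if $\bN$ is triangular in some constant basis.

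\subsection{Reduction to a DHE}

Move a zero of $F$ to infinity, so that $\deg F\le3$ and $\bF_2^2=0$. Choose a basis in which the coefficient of $x^2$ in $\bN$ is lower triangular. Then $b=\bN_{12}$ has degree at most one. If $b\equiv0$ the system is triangular. Otherwise put $p=\bN_{11}-F'$ and eliminate $w_2$ from $Fw'=\bF Xw$. We have $\tr(\bF X)=-2(K+F')$ and $\det(\bF X)=-F\det X$, so $\eta=w_1$ satisfies
\begin{equation}\label{scalar}
\eta''+\Big(\frac{3F'+2K}{F}-\frac{b'}{b}\Big)\eta'+\frac1F\Big(p\,\frac{b'}{b}-p'-\det X\Big)\eta=0 .
\end{equation}
Here $\deg p\le2$, and $\det X=\lambda^2-\bK^2-4K'-4\bF'^2$ has degree at most one because $\bF_2^2=0$. Hence \eqref{scalar} has the form \eqref{DHE} with $Q=F$, and $z_A$ is the zero of $b$. If $F(z_A)\ne0$ the system is regular at $z_A$, so this singularity is apparent. This proves (b).

\subsection{Reduction to an HE}

The scalar $\bF'^2-\tr(\bF\bF'')$ has zero derivative, and $F''=2\bF'^2+\tr(\bF\bF'')$. Hence $\bF'^2-F''/3$ is constant. Squaring the operator in \eqref{ode} now gives
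\begin{equation}\label{square}
(\bF\partial+2\bF'+\bK)^2=F\partial^2+\Big(\frac52F'+2\mathbf L\Big)\partial+\frac53F''+4\mathbf L'+\text{const},\qquad
\mathbf L=K+\frac14[\bF,\bF'],
\end{equation}
where the constant is a scalar. If $\bF_0,\bF_1,\bF_2$ are dependent, then $[\bF,\bF']$ is a scalar quadratic polynomial times a constant matrix. Let $\ell$ be a left eigenvector of that matrix. Then $\eta=\ell w$ satisfies
\begin{equation}\label{T32}
F\eta''+\Big(\frac52F'+2L\Big)\eta'+\Big(\frac53F''+4L'-\lambda_*\Big)\eta=0,
\end{equation}
where $L$ is a scalar polynomial of degree at most two and $\lambda_*-\lambda^2$ is independent of $\lambda$. This is the separated Teukolsky equation of spin $3/2$, with $K$ replaced by $L$. Its normal form is \eqref{HE} with $Q=F$ and
\[
P=\frac5{48}\,(3F'^2-4FF'')+\frac32\,(LF'-2FL')+L^2+\lambda_*F .
\]
The terms of degree five and six cancel in each bracket, so \eqref{T32} is an HE.

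The map $w\mapsto(\eta,\eta')$ is invertible unless $\ell$ is a left eigenvector of $\bN(x)$ for all $x$, and in that case the system is triangular. Suppose this happens for two values of $\lambda$. Then $\ell\bF=f\ell$ with $f^2=F$. It follows that $\ell[\bF,\bF']=0$ and that $\ell\bK$ is a multiple of $\ell$. So $K$ is a constant multiple of $f$ and vanishes at the zeros of $F$, which (G) forbids. This proves the first part of (c).

In Lemma 2 we have $2K=2\varkappa S+k_+f_-+k_-f_+$. The operators on the left of \eqref{dec} are therefore $J_{f_\pm}J_{f_\mp}+2J_K+k_+k_-$. Up to constants they are the diagonal entries of the right side of \eqref{square} for the off-diagonal matrix $\bF|_{\vartheta=0}$. They give \eqref{T32} with
\[
L=K\pm\tfrac14(f_+f_-'-f_+'f_-).
\]
The same computation applies in $y$. Hence \eqref{dec} separates into HEs.

\subsection{The apparent singularity cannot otherwise be removed}

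Assume that $\bF_0,\bF_1,\bF_2$ are independent and that (G) holds. Use a homography to make $\deg F=4$. Let $\Sigma_\lambda$ be the traceless system with coefficient matrix $(\bN+K)/F$. It is equivalent to \eqref{ode} and regular at infinity. From $\det(\bF X)=-F\det X$ we obtain
\[
(\bN+K)^2=(K+F')^2+F\det X .
\]
By (G), the eigenvalues of $\bN+K$ at each zero $x_i$ are distinct, and there is no resonance at the simple zeros. So $\Sigma_\lambda$ has a formal fundamental solution (Wasow 1965)
\begin{equation}\label{formal}
Y_i(x)\operatorname{diag}\big(\exp\theta_i,\ \exp(-\theta_i)\big),
\end{equation}
where $Y_i$ is an invertible formal power series and $\theta_i'$ is the polar part of $(K+F')/F$ at $x_i$. In particular $\theta_i$ does not depend on $\lambda$. Note also that in an equivalence of traceless systems $\phi^2\det g$ is constant, so $\phi^2$ is rational.

\emph{Step 1. If $\Sigma_\lambda$ and $\Sigma_{\tilde\lambda}$ are related by a transformation $\phi g$, then $\lambda=\tilde\lambda$.}
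Near $x_i$ we have
\[
\tilde Y_i^{-1}\phi g\,Y_i=\begin{pmatrix}c_{11}&c_{12}\exp(2\theta_i)\\c_{21}\exp(-2\theta_i)&c_{22}\end{pmatrix}
\]
with constants $c_{jk}$. The left side is a Laurent series in $(x-x_i)^{1/2}$, and by (G) the functions $\exp(\pm2\theta_i)$ are not. Hence $c_{12}=c_{21}=0$, and $\phi g$ is holomorphic at $x_i$. It is also holomorphic at all other points of the sphere, so it is a constant matrix $g_0$, and $g_0\bF X=\bF\tilde Xg_0$.

Multiply this equation by $\bF$ on both sides. For $2\times2$ matrices $C$ one has $\bF C\bF\equiv\tr(\bF C)\bF$ modulo $F$, so
\[
\tr(\bF X)\,\tr(\bF g_0)\,\bF\equiv0\pmod F .
\]
At the zeros of $F$ the factor $\tr(\bF X)=-2(K+F')$ is nonzero, and hence so is $\bF$. Therefore the quartic $F$ divides the quadratic $\tr(\bF g_0)$, which must vanish identically. The $\bF_j$ span the traceless matrices, so $g_0$ is scalar and $\lambda=\tilde\lambda$.

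\emph{Step 2. Only countably many one-parameter families of HEs can occur.}
Suppose $\Sigma_\lambda$ is equivalent to \eqref{HE}, written in the same variable. At a simple zero of $F$ the local monodromy is not scalar, so $Q$ vanishes there. At a double zero the singularity is irregular, so $Q$ vanishes there at least twice. We may thus take $Q=F$.

The traceless part of the system for $(\psi,F\psi')$ has eigenvalues $\pm(P+F'^2/4)^{1/2}/F$. By \eqref{formal}, their polar parts at $x_i$ must be $\pm\theta_i'$ up to residues in $\frac12\mathbb Z$. This leaves countably many possibilities for $P$ modulo $F$. Hence $P=P^{(j)}+hF$, where $h\in\mathbb C$ and the $P^{(j)}$ form a countable set independent of $\lambda$.

\emph{Step 3. An uncountable set of $\lambda$ would make $\lambda$ a rational function of $h$.}
We may take $g$ polynomial and $\phi=(\det g)^{-1/2}$. Fix $j$ and a bound for the degree of $g$. The equivalence is then a polynomial condition on $\lambda$, $h$ and the coefficients of $g$, together with $\det g\not\equiv0$. By Chevalley's theorem the admissible pairs $(\lambda,h)$ form a constructible subset of $\mathbb C^2$.

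If uncountably many $\lambda$ occur, one of these countably many sets has uncountable projection to the $\lambda$-line. By Step 1, each $h$ occurs in it with at most one $\lambda$. The set therefore contains all but finitely many points of an irreducible curve $\lambda=r(h)$, where $r$ is a nonconstant rational function.

\emph{Step 4. Comparison of growth.}
There is a closed curve $x(s)$, $s\in\mathbb R/s_0\mathbb Z$, avoiding the zeros of $F$, on which $\sqrt F$ is single valued and $dx/\sqrt F=c_0\,ds$ with $c_0\neq0$ constant. For four simple zeros, take a generic closed straight line on the torus uniformized by $\int dx/\sqrt F$. In the other cases a homography makes $F$ a multiple of $x^2-1$ or of $x^2$, and we take $x=\cosh(s_1+is)$ or $x=\exp(s_1+is)$ with generic $s_1>0$.

Let $t(\lambda)$ and $\tilde t(h)$ be the traces of the monodromy along this curve of $\Sigma_\lambda$ and of $\psi''=(P^{(j)}+hF)\psi/F^2$. For admissible pairs $t(\lambda)=\pm\tilde t(h)$. Gronwall's inequality, applied to $(\sqrt h\,\psi,\psi')$, gives
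\[
|\tilde t(h)|\le C\exp\big(C\sqrt{|h|}\,\big).
\]
On the curve, $\bF/\sqrt F$ is a periodic traceless involution. Diagonalizing it by a smooth periodic matrix turns $\Sigma_\lambda$ into
\[
\frac{dw}{ds}=\big(c_0\lambda\operatorname{diag}(1,-1)+\mathbf R(s)\big)w,
\]
where the entries of $\mathbf R$ are bounded by a constant $C_1$ independent of $\lambda$. Take $c_0\lambda$ real and larger than $2C_1$. Then the cone $|w_2|\le|w_1|$ is forward invariant, and in it $d\ln|w_1|/ds\ge c_0\lambda-2C_1$. This bounds the spectral radius of the monodromy from below. Its determinant is one, so
\[
|t(\lambda)|\ge\exp\big((c_0\lambda-2C_1)s_0\big)-1 .
\]
For all large such $\lambda$, the equation $r(h)=\lambda$ has an admissible solution with $|h|=O(|\lambda|)$. The two estimates then contradict each other. This completes the proof of (c). \hfill$\square$

\section{The metric $\mathscr A^*$ : $\zeta=x+y$, $\Omega=1+icxy$}\label{sec:5}

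For the Pleba\'nski--Demia\'nski metric,
\begin{align*}
F&=k_0+e^2-2Mx+k_2x^2-2cNx^3-(c^2k_0+\Lambda/3)\,x^4,\\
G&=k_0-2iNy+k_2y^2+2icMy^3-(c^2k_0+c^2e^2+\Lambda/3)\,y^4 .
\end{align*}
Here $K$ and $H$ are the same even polynomial, evaluated at $x$ and at $y$. Write $\cM=\mu\nu$ with $\mu\ge0$ and $\nu=e\exp(i\varphi)$, where $\varphi$ is arbitrary if $\cM=0$. Define
\[
W(x)=e\cos\varphi-\mu x+ce\sin\varphi\;x^2,\qquad V(y)=-ie\sin\varphi+\mu y+ice\cos\varphi\;y^2 .
\]
Expanding the squares gives $F=W^2+\mathcal T(x)$ and $G=V^2+\mathcal T(y)$, with one even quartic $\mathcal T(x)=t_0+t_2x^2+t_4x^4$ whose coefficients are
\[
t_0=k_0+e^2\sin^2\varphi,\qquad t_2=k_2-\mu^2-ce^2\sin2\varphi,\qquad t_4=-c^2t_0-\Lambda/3 .
\]
For imaginary $y$ the value $V(y)$ is imaginary, so $\mathcal T(y)\ge G>0$. Thus $\mathcal T$ is a nonzero quadratic form in $(1,x^2)$. We can write
\[
\mathcal T=T^2+\vartheta^2S^2,
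\]
where $T,S$ is a basis of the complex span of $1$ and $x^2$. Here $\vartheta=0$ if and only if $t_2^2=4t_0t_4$. Expand $K=\varkappa S+\varkappa_1T$, and in \eqref{thform} take
\[
f_\pm=W(x)\pm iT(x),\qquad g_\pm=V(y)\pm iT(y),\qquad\tilde S=S(y),\qquad k_\pm=h_\pm=\pm i\varkappa_1 .
\]
Let $\bZ=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $B=1$ and $A=2\nu\bZ$. Then
\[
\bF=W\bZ+\bT(x),\qquad\bG=V\bZ+\bT(y),
\]
where $\bT$ is an even matrix polynomial. Both $\bT$ and $\bK=\bH$ anticommute with $\bZ$, so \eqref{alg} holds.

For $f=f_0+f_1x+f_2x^2$ and $g=g_0+g_1y+g_2y^2$ one finds
\begin{align*}
\{\zeta,f\}&=2f_0+f_1\bz-2f_2xy,&\{\bz,f\}&=2f_0+f_1\zeta+2f_2xy,\\
\{\zeta,g\}&=2g_0-g_1\bz-2g_2xy,&\{\bz,g\}&=-2g_0-g_1\zeta-2g_2xy .
\end{align*}
Hence $\{\zeta,\bT(x)\}=\{\zeta,\bT(y)\}$ and $\{\bz,\bT(x)\}=-\{\bz,\bT(y)\}$, and $\bT$ drops out of \eqref{R}. The same formulas give
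\[
\{\zeta,W\}-\{\zeta,V\}=2\nu\Omega,\qquad\{\zeta,W\}+\{\zeta,V\}=-2\Pi/\nu,\qquad\{\bz,W\}-\{\bz,V\}=2\bar\nu\Omega .
\]
Since $\nu\bar\nu=e^2$, we obtain $R_1=R_2=R_3=0$ for every $\vartheta$.

In the plane of matrices anticommuting with $\bZ$, the pair $\bT(x),\bT(y)$ spans an area proportional to $\vartheta\,(T(x)S(y)-S(x)T(y))$, and hence to $\vartheta\zeta\bz$. So do the pair $\bZ\bT(x),\bT(y)\bZ$. The traces $\tr(\bG\bZ\bF)$ and $\tr(\bZ\bG\bF)$ are proportional to the same quantity. Therefore $d_1$ and $d_2$ are nonzero constant multiples of $\vartheta^2\zeta^2\bz^2$. Lemmas 1 and 2 now give (a) and (d). For $\vartheta=0$, inverting \eqref{sub} shows that the decoupled fields are, up to constant factors,
\[
U_\pm=\frac{\psi_1+f_\pm g_\mp\psi_0}{2\nu\zeta}-\frac{g_\mp\psi_\sigma+f_\pm\psi_\kappa}{\bz}.
\]

For $\vartheta\ne0$ we have $\bF_1=-\mu\bZ$, and the two coefficients of $\bT$ are independent. So $\bF_0,\bF_1,\bF_2$ are dependent exactly when $\mu=0$, and the same holds for $\bG$. If $F$ has no zero of multiplicity above two, then (G) holds for all $(\omega_1,\omega_2)$ outside countably many lines. We have proved the following.

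\medskip\noindent\textbf{Corollary.} \emph{On a charged Pleba\'nski--Demia\'nski background with}
\begin{equation}\label{crit}
(M^2+N^2)\,(t_2^2-4t_0t_4)=0,
\end{equation}
\emph{the coupled radial and angular equations reduce to HEs. If \eqref{crit} fails and $F$ has no zero of multiplicity above two, then for generic modes the radial equation is equivalent to an HE for at most countably many $\lambda$.}

\medskip
For Kerr--Newman--anti-de Sitter, $c=N=0$, $\Lambda=-3/l^2$, $k_0=a^2$ and $k_2=1+a^2/l^2$. For $M\ne0$, condition \eqref{crit} becomes
\[
M^2=e^2(1\pm a/l)^2 .
\]
This is the BPS relation of Kosteleck\'y and Perry (1996) and Caldarelli and Klemm (1999). In particular, the radiative system on a supersymmetric Kerr--Newman--anti-de Sitter black hole reduces to the two scalar equations \eqref{dec}.

As a check, take Kerr--Newman with $\Lambda=0$, $0<M\neq e$ and frequency $\omega=-\omega_1\neq0$. In a suitable basis,
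\[
\bF=\begin{pmatrix}W&1\\\mathcal T&-W\end{pmatrix},\qquad W=e-\frac{Mx}{e},\qquad \mathcal T=a^2-\frac{M^2-e^2}{e^2}\,x^2,\qquad\bK_{12}=-\frac{2i\omega e^2}{M^2-e^2}.
\]
Then $b=\lambda-2M/e-\bK_{12}W$, and its zero is
\[
z_A=\frac{e^2}{M}-\frac{i(M^2-e^2)(e\lambda-2M)}{2\omega Me^2}.
\]
With $\lambda=M/(2e)-\tilde\lambda$ this is the apparent singularity in Eq.~(3.3) of Di Russo and Bini (2026), for positive spin and separation constant $\tilde\lambda$. By the Corollary, no equivalence removes it for generic $\omega$ and $\lambda$.

\section{The metrics $\mathscr B^0_\pm$ : $\zeta=x+n$ or $\zeta=n+y$, $\Omega=1$}\label{sec:6}

For the charged Taub--NUT family $\mathscr B^0_+$ we have $\bz=x-n$, the polynomial $G$ is at most quadratic, and
\[
F=e^2+\frac{\cM\bz^2-\bar\cM\zeta^2}{2n}-\frac\Lambda3\,\zeta^2\bz^2,\qquad K=\varkappa\zeta\bz,\qquad H=2n\varkappa y+i\omega_2,\qquad\varkappa=-i\omega_1 .
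\]
In \eqref{thform} take
\begin{gather*}
S=\zeta\bz,\qquad f_+=1-\frac{\bar\cM\zeta^2}{2ne^2},\qquad f_-=e^2+\frac{\cM\bz^2}{2n},\qquad\vartheta^2=\frac{\cM\bar\cM}{4n^2e^2}-\frac\Lambda3,\\
\tilde S=2ny,\qquad g_+=G-\vartheta^2\tilde S^2,\qquad g_-=1,\qquad k_\pm=h_-=0,\qquad h_+=2i\omega_2 .
\end{gather*}
Let $B=\mathsf E_{11}$ and $A=2\mathsf E_{12}$, where $\mathsf E_{jk}$ are the matrix units. Then \eqref{alg} holds.

Since $\zeta$ does not depend on $y$, we have $\{\zeta,\bG\}=-\zeta\bG'$ and $\{\bz,\bG\}=-\bz\bG'$. Moreover $\bG'\mathsf E_{1k}=2n\vartheta\mathsf E_{1k}$, and
\[
\{\zeta,S\}=-2n\zeta,\quad\{\bz,S\}=2n\bz,\quad\{\zeta,f_+\}=2,\quad\{\zeta,f_-\}=-2\Pi,\quad\{\bz,f_-\}=2e^2 .
\]
The terms containing $\vartheta$ cancel in \eqref{R}, and the last three brackets give $R_1=R_2=R_3=0$. This holds for any $\vartheta$ and $g_+$.

Each of the two quadruples of Sec.~\ref{sec:3} is triangular with respect to a suitable ordering of the matrix units. Its diagonal entries are two nonzero constants and two constant multiples of $\vartheta\zeta\bz$. So $d_1,d_2$ have the required form, and Lemmas 1 and 2 apply.

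For $\vartheta\neq0$, the matrices $\bF_j$ are dependent exactly when $S,f_+,f_-$ are. Expanding these in the basis $\zeta^2,\zeta\bz,\bz^2$, we find that the radial equation falls under the first part of (c) or under (d) precisely when
\[
\vartheta^2\,\big(e^2(\cM-\bar\cM)-2n\cM\bar\cM\big)=0 .
\]

For $\mathscr B^0_-$ the polynomial $F$ is at most quadratic and
\[
G=-e^2+\frac{\cM(y-n)^2+\bar\cM(y+n)^2}{2n}-\frac\Lambda3\,(y^2-n^2)^2 .
\]
The system \eqref{sys} is invariant under the exchange
\[
(x,F,K,\psi_\sigma)\leftrightarrow(y,G,H,\psi_\kappa),\qquad(\bz,\Pi,e^2)\mapsto(-\bz,-\Pi,-e^2).
\]
This exchange turns $\mathscr B^0_-$ into $\mathscr B^0_+$, with $(e^2,\bar\cM)$ replaced by $(-e^2,-\bar\cM)$. The computation above used no reality condition, so it applies again. In this case $\vartheta^2$ is given by the same formula.

\section{The metrics $\mathscr C^*$ and $\mathscr C^{00}$ : $\zeta=1$}\label{sec:7}

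Here $K$ and $H$ are constants. For $\mathscr C^{00}$ the polynomials $F,G$ are at most quadratic. For $\mathscr C^*$,
\[
F=e^2a_1^2x^4-2Ma_1x^3+k_2x^2+k_1x+k_0,\qquad G=e^2a_2^2y^4+2Ma_2y^3+O(y^2),
\]
where $O(y^2)$ stands for terms of degree at most two, whose coefficients play no role. This family contains the charged C-metric. For $a_2=0$ or $a_1=0$ it also contains the untwisted members of $\mathscr B^0_\pm$.

In both families $\Pi/e-e\Omega$ depends only on $x$, and $\Pi/e+e\Omega$ only on $y$. Define $W(x)$ and $V(y)$ by
\[
W'=\Pi/e-e\Omega,\qquad V'=\Pi/e+e\Omega,\qquad W(0)=V(0)=0 .
\]
Then $F-W^2$ and $G-V^2$ have degree at most two. Take
\[
\bF=\begin{pmatrix}W&1\\F-W^2&-W\end{pmatrix},\quad\bG=\begin{pmatrix}V&G-V^2\\1&-V\end{pmatrix},\quad
\bK=2K\mathsf E_{21},\quad\bH=2H\mathsf E_{12},
\]
together with $B=\mathsf E_{11}$ and $A=2e\mathsf E_{11}$. The relations \eqref{alg} hold. The conditions $R_1=R_2=R_3=0$ reduce to $V'-W'=2e\Omega$ and $V'+W'=2\Pi/e$, which are true by construction. Up to constant factors, both quadruples consist of
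\[
\mathsf E_{11},\qquad W\mathsf E_{11}+\mathsf E_{12},\qquad V\mathsf E_{11}+\mathsf E_{21},\qquad VW\mathsf E_{11}+V\mathsf E_{12}+W\mathsf E_{21}+\mathsf E_{22}.
\]
So $d_1,d_2$ are nonzero constants. This gives (a) and completes the proof of the Theorem.

With $\xi=Ww_1+w_2$, the radial equation takes the form
\begin{equation}\label{Cm}
\xi'=(\lambda-W')\,w_1,\qquad\nabla_xw_1=(\lambda+2W')\,\xi .
\end{equation}
The angular equation is obtained by replacing $W,\nabla_x$ with $V,\nabla_y$. For $\mathscr C^{00}$ the derivatives $W',V'$ are constant, and both equations are of hypergeometric type. For $\mathscr C^*$ the matrices $\bF_j$ are dependent exactly when $1,W,F-W^2$ are, that is, when
\[
M(k_2e^2-M^2)+e^4a_1k_1=0 .
\]

The Reissner--Nordstr\"om metric with any $\Lambda$ is the case $a_1=k_2=1$, $a_2=k_1=0$, $G=1+y^2$, with $x$ the inverse radius. For $H=0$, the angular form of \eqref{Cm} has a polynomial solution $\xi$ of degree $j-1$ when
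\[
(\lambda-M/e)(\lambda+2M/e)=(j-1)(j+2).
\]
Thus $2e\lambda=-M\pm\sqrt{9M^2+4e^2(j-1)(j+2)}$, which reproduces Moncrief's two branches. For $M>0$ the condition for an HE is $M=e$. It covers the extremal black hole with $\Lambda=0$ and the lukewarm de Sitter black holes of Romans (1992). In the extremal case $[\bF,\bF']$ is nilpotent, so $L=K$ and \eqref{T32} is the unshifted Teukolsky equation of spin $3/2$. This agrees with the coincidence of the spin $1$, $3/2$ and $2$ spectra that Onozawa et al.\ (1997) traced to supersymmetry.

\end{document}
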